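\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dimension-Free Degree Bounds]{Dimension-Free Degree Bounds for the
Positivstellensatz\\ and for Commuting Quadrics}
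\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a system of boundedly many polynomial conditions on boundedly many
linear forms over a nonnegative orthant has Positivstellensatz certificates
whose degree is independent of the number of variables and of all coefficients.
Consequently, the real Nullstellensatz and Hilbert's seventeenth problem admit
dimension-free degree bounds for polynomials in a fixed number of commuting
quadratic forms, and every copositive matrix has a sum-of-squares multiplier
whose degree depends only on its rank. Without commutativity, the real
Nullstellensatz has no such bound even for three quadratic equations. The
positive results follow from a barycenter theorem for formal means with values
in a real closed field.
\end{abstract}

\maketitle

\section{Overview of Results}

\noindent
The degree of a certificate in the complex Nullstellensatz can be bounded using
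only the number and the degrees of the equations~\cite{Kol}. Over the real
numbers, the number of variables cannot be ignored: a single nonnegative quartic
may require denominators whose degree grows with the dimension~\cite{BGP}.
Quadrics are the natural remaining case. Systems built from a fixed number of
quadratic forms can be decided in polynomial time~\cite{Bar,GP}, which suggests
that they might have certificates of bounded degree. We prove that this is true
when the quadratic forms commute, and that for the real Nullstellensatz it is
false in general.

The underlying result concerns linear forms on an orthant. Consider variables
$x=(x_1,\dotsc,x_n)$ and $t=(t_1,\dotsc,t_m)$, and linear forms
$\ell=(\ell_1,\dotsc,\ell_m)$ in $x$. By a \define{polynomial of degree at most
$d$ in $\ell$ and $t$} we mean $P(\ell(x),t)$, where $P$ is a real polynomial of
degree at most $d$ in $2m$ variables. Given $g_1,\dotsc,g_m\in\RR[x,t]$, let
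$T_D$ be the set of all sums
\[
 \sum_{\alpha\in\{0,1\}^n}\;\sum_{\beta\in\{0,1\}^m}
 \sigma_{\alpha,\beta}\,x^\alpha g^\beta
\]
in which every $\sigma_{\alpha,\beta}$ is a sum of squares and every summand has
degree at most $D$.

\begin{theorem}\label{thm:orthant}
For all positive integers $m$ and $d$, there is an integer $D=D(m,d)$ with the
following property. Let $n$ and $\ell_1,\dotsc,\ell_m$ be arbitrary, and let
$f,g_1,\dotsc,g_m$ be polynomials of degree at most $d$ in $\ell$ and $t$. If
$f$ vanishes at every real point $(x,t)$ with $x\geq0$ and $g_1,\dotsc,g_m\geq0$,
then $-f^{2k}\in T_D$ for some $k$ with $1\leq k\leq D$.
\end{theorem}

\noindent
The other forms of the Positivstellensatz follow by adjoining $-f$ to the
constraints. No margin of positivity, compactness, symmetry, or regularity is
assumed. In geometric terms, the degree needed to certify a polynomial
inequality on a polytope of fixed dimension, written in barycentric coordinates,
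does not depend on the number or the position of the vertices.

Quadratic forms $q_1,\dotsc,q_m$ in $y=(y_1,\dotsc,y_n)$ are
\define{simultaneously diagonalizable} if they all become diagonal after one
real linear change of coordinates. This holds whenever their symmetric matrices
commute. Polynomials of degree at most $d$ in $q$ and $t$ are defined as above.

\begin{theorem}\label{thm:quadrics}
For all positive integers $m$ and $d$, there is an integer $D'$ with the
following property. Let $q_1,\dotsc,q_m$ be simultaneously diagonalizable
quadratic forms in any number of variables, and let $f,g_1,\dotsc,g_m$ be
polynomials of degree at most $d$ in $q$ and $t$.
\begin{enumerate}
\item[\upshape(i)] If $f$ vanishes on the real zeros of $g_1,\dotsc,g_m$, then
$f^{2k}+\sigma=h_1g_1+\dotsb+h_mg_m$ for a sum of squares $\sigma$ and
polynomials $h_i$.
\item[\upshape(ii)] If $f$ is nonnegative, then $\sigma_1f=f^{2k}+\sigma_2$ for
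sums of squares $\sigma_1$ and $\sigma_2$.
\end{enumerate}
In both identities, $1\leq k\leq D'$ and all terms have degree at most $D'$.
Conversely, for every $n\geq2$, there are three quadratic forms in $n$ variables,
not simultaneously diagonalizable when $n$ is large, and three quadratic
equations built from them, for which every identity as in {\upshape(i)} has
$k\geq n$.
\end{theorem}

\noindent
Two limitations should be noted. Our proof does not produce an explicit value of
$D(m,d)$. Moreover, the converse concerns part~(i) only; we do not know whether
part~(ii) holds for arbitrary quadratic forms.

\subsection*{Relationship with prior results}

The Positivstellensatz is due to Krivine and Stengle~\cite{Kri,Ste}. The general
degree bound of Lombardi, Perrucci, and Roy~\cite{LPR} is a tower of five
exponentials involving the number of variables. Any general bound must grow with
this number, exponentially for the Positivstellensatz~\cite{GV} and at least
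linearly for Hilbert's seventeenth problem~\cite{BGP}. Hence, no improvement of
the general bound can yield Theorem~\ref{thm:orthant}. Blekherman, Smith, and
Velasco~\cite{BSV} obtain a different kind of uniformity: on a projective curve,
the degree of a multiplier is bounded independently of the polynomial.

The closest work concerns certificates that are uniform over all dimensions.
Levin and Chandrasekaran~\cite{LC} asked for Positivstellens\"atze of this kind.
Debus and Schabert proved versions of the theorems of P\'olya and Reznick for
symmetric functions with a uniform positive lower bound~\cite{DS1}. They then
showed that Artin's theorem has no such version, even for a polynomial in five
power sums~\cite[Theorem~3.1]{DS2}. Klep, Magron, and Vol\v{c}i\v{c}~\cite{KMV}
found that the direct analogue of Artin's theorem also fails for polynomial
inequalities between the moments of a measure. Theorem~\ref{thm:quadrics}
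provides a class, with arbitrary coefficients and zeros, in which exact
certificates of bounded degree always exist. The example in~\cite{DS2} shows
that it does not extend to diagonal forms of different degrees. For copositive
matrices, certificates are known for special families (see~\cite{BV} for recent
ones), but we are not aware of an earlier bound in terms of the rank.

Several of our tools are borrowed. Erman, Sam, and Snowden~\cite{ESS} use
ultraproducts of polynomial rings to obtain bounds that are independent of the
number of variables. Positivity on tensor products of real closed fields
underlies the obstructions to semidefinite representations
in~\cite{Sch,BKT}. The coordinates in Section~\ref{sec:means} are a triangular
variant of Lewis's position~\cite{Lew}, obtained by a form of volume
sampling~\cite{DRVW}, and Lemma~\ref{lem:zonotope} is Auerbach's maximal-volume
argument.

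\subsection*{Main ideas}

The image of the orthant under $\ell$ is a union of simplicial cones, and each of
them has a certificate of bounded degree. However, the number of these cones
grows with $n$, and their certificates have different denominators. We do not
try to combine them. Instead, we pass to the dual problem. A sequence of
counterexamples yields a functional that behaves like a probability measure on
the generators of the cone and has independent copies, but takes values in a
larger real closed field. We call it a formal mean.

Theorem~\ref{thm:barycenter} shows that the barycenter of a formal mean satisfies
every semialgebraic condition that holds on the cone. Approximating the
barycenter would not suffice, because the relevant polynomials may be arbitrarily
small there. We therefore place the barycenter inside a simplex that is generic
at the scale of the mean. The assertion that the entire simplex satisfies the
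condition depends on finitely many signs, and genericity makes these signs stable
under approximation. A law of large numbers then produces an honest simplex in
the cone with the same signs.

\subsection*{Explicit Examples}

Examples~\ref{exa:copositive} and~\ref{exa:stable} apply our theorems to
copositive matrices of bounded rank and to polytopes of stable matrices.
Example~\ref{exa:sum} shows that arbitrarily long weighted sums of nonnegative
forms have multipliers of bounded degree, although their summands have no common
multiplier of bounded degree. Example~\ref{exa:three} gives the three quadratic
equations in Theorem~\ref{thm:quadrics}. Example~\ref{exa:polygon} shows that the
description of a polytope matters: if it is given by facets rather than vertices,
then uniformity fails in the plane.

\section{Formal Means}\label{sec:means}

\noindent
This section develops the small amount of probability theory that we need. Its
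goal is Proposition~\ref{pro:approx}, which replaces a heavy-tailed random vector
by random vectors with finite moments.

Fix a nonprincipal ultrafilter on $\NN$. Let $R\supset\RR$ be the corresponding
ultrapower of $\RR$, and let $I$ be the ultraproduct of nonempty finite sets
$I_\nu$. A function $I^K\to R$ is \define{internal} if it is induced by a
sequence of functions $I_\nu^K\to\RR$, and $\cS_K$ denotes the $R$-algebra of
these functions. Absolute values and signs of internal functions are internal.
So are the indicators of semialgebraic conditions on internal functions, and
witnesses for such conditions can be chosen internally, since all of these
operations can be performed for each $\nu$.

Let $R'$ be a real closed field containing $R$. An element of $R'$ is
\define{finite} if its absolute value is bounded by an integer. It then has a
standard part in $\RR$, denoted by $\st$. For a semialgebraic set $S$ over $R$,
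we write $S(R')$ for the set defined by the same formula over $R'$.

\begin{definition}
A \define{formal mean} is a family of $R$-linear maps $\EE\colon\cS_K\to R'$, for
$K\geq0$, such that $\EE[1]=1$ and
\begin{enumerate}
\item[(a)] $\EE[F]>0$ whenever $F\geq0$ and $F\neq0$;
\item[(b)] $\EE[F]$ is unchanged by permuting the arguments of $F$;
\item[(c)] $\EE[FG]=\EE[F]\,\EE[G]$ whenever $F$ and $G$ have disjoint sets of
arguments.
\end{enumerate}
\end{definition}

We extend $\EE$ linearly to $R'\otimes_R\cS_K$. A \define{sample space} is a pair
$\Omega=(I^K,w)$ with $w\in\cS_K$ nonnegative and nonzero. Its \define{density}
is $w/\EE[w]$, and its expectation is $\EE_\Omega[h]=\EE[wh]/\EE[w]$. We regard
$I$ as the sample space with weight $1$. Products of sample spaces carry the
product weight, so functions on different factors are independent. The subscript
$\Omega$ is omitted when it is clear. The probability of an internal set is the
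expectation of its indicator; a set of positive probability is nonempty.
Applying~(a) on $\Omega\times\Omega$ to $(F\otimes G-G\otimes F)^2$ gives the
Cauchy--Schwarz inequality $\EE_\Omega[FG]^2\leq\EE_\Omega[F^2]\,\EE_\Omega[G^2]$
for internal $F$ and $G$.

An element of $R'\otimes_R\cS_K$ has no absolute value, so we need a substitute
for the $L^1$-norm.

\begin{definition}
An element $h\in R'\otimes_R\cS_K$ has \define{mass at most $c$} if there are
$L\geq 0$, functions $F_1,\dotsc,F_p\in\cS_{K+L}$, and scalars
$c_1,\dotsc,c_p\in R'$ such that
\[
 \sum_i|c_i|\,\EE|F_i|\leq c
 \qquad\text{and}\qquad
 \EE[\kappa h]=\sum_ic_i\,\EE[\kappa F_i]
\]
for every internal function $\kappa$ that does not involve the $L$ new arguments.
(It may involve any number of other arguments.) On a sample space, the mass of
$h$ means the mass of the product of $h$ with the density.
\end{definition}

\begin{lemma}\label{lem:mass}
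Upper bounds for the mass add under sums, are preserved under multiplication by
an internal function of absolute value at most $1$, and multiply under products
of elements with disjoint arguments. If $h_1,\dotsc,h_p$ are defined on distinct
factors of a product of sample spaces and have mass at most $c_1,\dotsc,c_p$,
then $|\EE[\kappa h_1\dotsm h_p]|\leq c_1\dotsm c_p$ for every internal $\kappa$
on the product with $|\kappa|\leq1$.
\end{lemma}

\begin{proof}
The first two assertions are immediate. By linearity, the identity in the
definition remains valid when $\kappa$ is an $R'$-linear combination of internal
functions. Hence, in a product, we may replace one factor at a time by its
representation, using disjoint sets of new arguments. Property~(c) then gives the
third assertion. The last one follows because every density has mass at most $1$,
and an element of mass at most $c$ has expectation in $[-c,c]$.
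\end{proof}

For the rest of this section and the next, fix a formal mean and an internal map
$v\colon I\to R^m$ whose values $v_a$ span $R^m$. Let $C\subseteq R^m$ be the set
of finite nonnegative $R$-linear combinations of the $v_a$. The
\define{barycenter} is $\mu:=\EE[v]\in(R')^m$. Superscripts denote coordinates.

We first construct coordinates adapted to the mean. For $1\leq j\leq m$, let
$\delta_j(a_1,\dotsc,a_j)$ be the determinant formed by the first $j$ coordinates
of $v_{a_1},\dotsc,v_{a_j}$, and put $\delta_0:=1$. Set $W_j:=\EE|\delta_j|$,
which is positive by~(a), and $\rho_j:=W_j/W_{j-1}$. Let $\Lambda_j$ be the
sample space $(I^{j-1},|\delta_{j-1}|)$. A point $\mathbf a\in\Lambda_j$ with
$\delta_{j-1}(\mathbf a)\neq0$ determines the linear functional
\[
 y_j(z):=\frac{\det\bigl(v^i_{a_1},\dotsc,v^i_{a_{j-1}},z^i\bigr)_{1\leq i\leq j}}
 {\delta_{j-1}(\mathbf a)}\,;
\]
at the other points of $\Lambda_j$, put $y_j(z):=z^j$. Thus $y_j$ is a random
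functional equal to $z^j$ plus a combination of $z^1,\dotsc,z^{j-1}$, and
\begin{equation}\label{eq:y}
 |\delta_{j-1}(\mathbf a)|\,y_j(v_a)
 =\sgn\bigl(\delta_{j-1}(\mathbf a)\bigr)\,\delta_j(\mathbf a,a).
\end{equation}
Define $b_j:=\EE_{\Lambda_j}[y_j]/\rho_j$, and let $B$ be the matrix over $R'$
with rows $b_1,\dotsc,b_m$. It is lower triangular with diagonal entries
$1/\rho_j$. Consequently, there are unique elements $\Delta_{j,i}$ defined on
$\Lambda_j$ such that
\begin{equation}\label{eq:Delta}
 y_j/\rho_j=b_j+\sum_{i<j}\Delta_{j,i}\,b_i .
\end{equation}
Finally, set $s_j:=\EE_{\Lambda_j\times I}|y_j(v_a)|$, so that $0<s_j\leq\rho_j$
by~(a) and~\eqref{eq:y}. Let $\Gamma_j$ be the sample space obtained from
$\Lambda_j\times I$ by multiplying the weight by $|y_j(v_a)|$. On it, consider
the vector $\varphi_j:=v_a/|y_j(v_a)|\in C$, interpreted as $0$ where the
denominator vanishes.

\begin{lemma}\label{lem:frame}
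For all $r$ and all $i<j$, the element $b_r(v_a)$ has mass at most $1$ on $I$,
the element $s_j\,b_r(\varphi_j)$ has mass at most $1$ on $\Gamma_j$, and
$\Delta_{j,i}$ has mass at most $(j-1)!$ on $\Lambda_j$. The first of these
statements holds for $j=1$ as well, as does the second.
\end{lemma}

\begin{proof}
With $r-1$ new arguments $\mathbf a$, property~(c) and~\eqref{eq:y} give
\[
 \EE[\kappa\,b_r(v_a)]
 =W_r^{-1}\,\EE\bigl[\kappa\,\sgn(\delta_{r-1}(\mathbf a))\,
 \delta_r(\mathbf a,a)\bigr],
\]
which proves the first claim. The product of $s_jb_r(\varphi_j)$ with the density
of $\Gamma_j$ equals the product of $b_r(v_a)$, the density of $\Lambda_j$, and
the indicator of $y_j(v_a)\neq0$. This proves the second claim.

The leading $j\times j$ block of $B$ has determinant $1/W_j$. Therefore
\[
 \frac{|\delta_{j-1}|}{W_{j-1}}\cdot\frac{y_j(z)}{\rho_j}
 =\sgn(\delta_{j-1})\,
 \det\bigl(b_r(v_{a_1}),\dotsc,b_r(v_{a_{j-1}}),b_r(z)\bigr)_{1\leq r\leq j}.
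\]
Comparing the coefficients of $b_i(z)$, we see that the product of $\Delta_{j,i}$
with the density of $\Lambda_j$ is $\sgn(\delta_{j-1})$ times a signed sum of
$(j-1)!$ products $b_{r_1}(v_{a_1})\dotsm b_{r_{j-1}}(v_{a_{j-1}})$. Each has
mass at most $1$ by the first claim and Lemma~\ref{lem:mass}.
\end{proof}

In these coordinates, the barycenter is surrounded by barycenters of bounded
reweightings of the mean.

\begin{lemma}\label{lem:cross}
The vector $B\mu$ and the $2m$ vectors $Bp_{j,\pm}$, where
\[
 p_{j,\pm}:=\EE_{I\times\Lambda_j}\bigl[\bigl(1\pm\sgn y_j(v_a)\bigr)v_a\bigr],
\]
are finite. The point $\st(B\mu)$ lies in the interior of the convex hull of the
points $\st(Bp_{j,\pm})$ in $\RR^m$.
\end{lemma}

\begin{proof}
Finiteness follows from Lemmas~\ref{lem:mass} and~\ref{lem:frame}. We have
$p_{j,\pm}=\mu\pm\eta_j$, where
\[
 W_{j-1}\,\eta_j=\EE\bigl[\sgn\bigl(\delta_j(a_1,\dotsc,a_j)\bigr)\,
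 \delta_{j-1}(a_1,\dotsc,a_{j-1})\,v_{a_j}\bigr].
\]
For $i\leq j$, Laplace expansion shows that
\[
 \sum_{r=1}^j(-1)^{j-r}\,\delta_{j-1}(a_1,\dotsc,\widehat{a_r},\dotsc,a_j)\,
 v^i_{a_r}
\]
equals $\delta_j(a_1,\dotsc,a_j)$ if $i=j$ and $0$ if $i<j$. Multiply by
$\sgn\delta_j(a_1,\dotsc,a_j)$ and take expectations. By~(b), each of the $j$
terms contributes $W_{j-1}\eta_j^i$. Hence $\eta_j^i=0$ for $i<j$, and
$\eta_j^j=\rho_j/j$. The vectors $\st(B\eta_j)$ thus form a triangular matrix
with diagonal entries $1/j$, so they are a basis of $\RR^m$.
\end{proof}

The mass only controls expressions that are multilinear in independent samples.
The following observation lets us rewrite the powers of one sample in this form.
The \define{zonotope} of vectors $z_1,\dotsc,z_N\in R^m$ is the set of sums
$\sum_i\beta_iz_i$ with $\beta_i\in R$ and $|\beta_i|\leq1$.

\begin{lemma}\label{lem:zonotope}
Let $\varphi\colon\Omega\to R^m$ be internal. On $\Omega^{N+1}$, the probability
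that $\varphi(\omega_0)$ lies outside the zonotope of
$\varphi(\omega_1),\dotsc,\varphi(\omega_N)$ is at most $m/(N+1)$.
\end{lemma}

\begin{proof}
Among any $N+1$ vectors, choose a basis of their span with maximal volume. By
Cramer's rule, the remaining vectors lie in the zonotope of this basis. Hence, at
most $m$ of the vectors lie outside the zonotope of the others. By~(b), each of
the $N+1$ positions has the same probability of being exceptional.
\end{proof}

\begin{proposition}\label{pro:approx}
Let $\Theta$ be a sample space, let $\kappa$ be an internal function on
$I\times\Theta$ with $0\leq\kappa\leq2$, and set $p:=\EE[\kappa v_a]$. For every
integer $k\geq1$ and every real $\varepsilon>0$, there are sample spaces
$\Xi_1,\dotsc,\Xi_m$ and internal maps $\psi_j\colon\Xi_j\to C$ such that
\begin{enumerate}
\item[\upshape(i)] each monomial of degree at most $k$ in the coordinates of
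$s_jB\psi_j$ has finite expectation;
\item[\upshape(ii)] each coordinate of
$B\bigl(p-\sum_js_j\,\EE_{\Xi_j}[\psi_j]\bigr)$ has absolute value at most
$\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be a positive integer, and consider the sample space
\[
 \Xi:=I\times\Theta\times\prod_{j=1}^m\bigl(\Lambda_j\times\Gamma_j^{kN}\bigr).
\]
The coordinates in $\Lambda_j$ and $I$ determine $y_j(v_a)$ and $\varphi_j$. Divide
the $kN$ samples from $\Gamma_j$ into $k$ groups
$\omega_{g,1},\dotsc,\omega_{g,N}$, where $1\leq g\leq k$. Let $G_j$ be the event
that $y_j(v_a)\neq0$ and that, for every $g$, the vector $\varphi_j$ lies in the
zonotope of $\varphi_j(\omega_{g,1}),\dotsc,\varphi_j(\omega_{g,N})$. This event
depends only on the factor $I\times\Lambda_j\times\Gamma_j^{kN}$. Applying
Lemma~\ref{lem:zonotope} to $\Gamma_j$ gives
\begin{equation}\label{eq:tail}
 \EE_\Xi\bigl[\one_{G_j^c}\,|y_j(v_a)|\bigr]
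 \leq s_j\,\frac{km}{N+1}\leq\rho_j\,\frac{km}{N+1}.
\end{equation}
Put $A_j:=G_j\setminus(G_1\cup\dotsb\cup G_{j-1})$, and let $A_0$ be the
complement of $G_1\cup\dotsb\cup G_m$. Define $\Xi_j$ by multiplying the weight
of $\Xi$ by $|y_j(v_a)|$, and set $\psi_j:=\kappa\one_{A_j}\varphi_j$.

On $A_j$, we can write $\varphi_j=\sum_i\beta_{g,i}\,\varphi_j(\omega_{g,i})$ for
each $g$, with internal coefficients satisfying $|\beta_{g,i}|\leq1$. In a
product of $e\leq k$ coordinates of $s_jB\psi_j$, use the $g$-th group to rewrite
the $g$-th factor. The result is a sum of $N^e$ terms. Each is an internal
function bounded by $2^e$ times a product of elements
$s_jb_r(\varphi_j(\omega_{g,i}))$ on distinct factors $\Gamma_j$ of $\Xi_j$. By
Lemmas~\ref{lem:mass} and~\ref{lem:frame}, the expectation is at most $(2N)^e$ in
absolute value. This proves~(i).

Since $s_j\EE_{\Xi_j}[\psi_j]=\EE_\Xi[\kappa\one_{A_j}v_a]$, the $r$-th
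coordinate in~(ii) equals $\EE_\Xi[\kappa\one_{A_0}b_r(v_a)]$. Inverting the
unitriangular system~\eqref{eq:Delta} yields
\[
 b_r=\sum_{r=i_0>i_1>\dotsb>i_e\geq 1}(-1)^e\,
 \Delta_{i_0,i_1}\dotsm\Delta_{i_{e-1},i_e}\;y_{i_e}/\rho_{i_e},
\]
a sum with at most $2^m$ terms. Consider one of them, and let $j:=i_e$. Its
factors $\Delta$ are defined on distinct spaces $\Lambda_i$ with $i>j$. Moreover,
$\one_{A_0}=\one_{A_0}\one_{G_j^c}$, and~\eqref{eq:tail} shows that
$\one_{G_j^c}\,y_j(v_a)/\rho_j$ has mass at most $km/(N+1)$ on
$I\times\Lambda_j\times\Gamma_j^{kN}$. Lemmas~\ref{lem:mass} and~\ref{lem:frame}
now give
\[
 \bigl|\EE_\Xi[\kappa\one_{A_0}b_r(v_a)]\bigr|
 \leq2^{m+1}(m!)^m\,\frac{km}{N+1}.
\]
Choosing $N$ sufficiently large proves~(ii).
\end{proof}

\section{A Barycenter Theorem}\label{sec:barycenter}

\noindent
We now prove that the barycenter cannot be separated from $C$ by a semialgebraic
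set defined over $R$. Two lemmas are needed. The first is a weak law of large
numbers.

\begin{lemma}\label{lem:law}
Let $z$ be a vector whose entries are $R'$-linear combinations of internal
functions on a sample space $\Omega$. Assume that all monomials of degree at most
$k$ in $z$ have finite expectation, and let $z^{(K)}$ be the average of the $K$
copies of $z$ on $\Omega^K$. For every polynomial $Q$ of degree at most $k$ with
finite coefficients, there is an integer $c$, independent of $K$, such that
\[
 \bigl|\EE[Q(z^{(K)})]-Q(\EE[z])\bigr|\leq c/K.
\]
\end{lemma}

\begin{proof}
Expanding around $\EE[z]$, we may assume that $\EE[z]=0$ and that $Q$ is a
monomial of degree $e\geq1$. Then $Q(z^{(K)})$ is $K^{-e}$ times a sum indexed by
$e$-tuples of copies. A term in which some copy occurs exactly once has
expectation zero. For $e=1$, no other terms remain. For $e\geq2$, there are
$O(K^{\lfloor e/2\rfloor})$ other terms, and their expectations are bounded by an
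integer independent of $K$.
\end{proof}

The scalars $s_j$ lie in $R'$, so they cannot be used to build points of $C$. The
second lemma will replace them by elements of $R$.

\begin{lemma}\label{lem:torus}
Let $J$ be a finite set, and grade $\RR[F_\lambda:\lambda\in J]$ by assigning a
degree $\gamma_\lambda\in\ZZ^p$ to $F_\lambda$. There is an integer $e_0\geq1$,
depending only on the $\gamma_\lambda$, with the following property. For every
$c\in\RR^J$ and every real $\varepsilon>0$, there are finitely many polynomials
$P_i$, homogeneous for this grading and of total degree at most $e_0$, such that
$P_i(c)>0$ for all $i$ and such that, whenever $F\in R^J$ satisfies $P_i(F)>0$
for all $i$, some $u\in R_{>0}^p$ satisfies
\[
 |F_\lambda u^{\gamma_\lambda}-c_\lambda|<\varepsilon
 \qquad\text{for all $\lambda\in J$.}
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon<|c_\lambda|$ whenever $c_\lambda\neq0$. Include
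the polynomials $c_\lambda F_\lambda$ with $c_\lambda\neq0$ among the $P_i$. It
remains to solve
\[
 F_\lambda^2u^{2\gamma_\lambda}<(|c_\lambda|+\varepsilon)^2
 \quad(\lambda\in J),\qquad
 (|c_\lambda|-\varepsilon)^2u^{-2\gamma_\lambda}<F_\lambda^2
 \quad(c_\lambda\neq0).
\]
Each inequality has the form $Uu^g<V$, where $U$ and $V$ are monomials in the
$F_\lambda^2$ with positive coefficients, $\deg U-\deg V=g$, and $V$ only
involves indices with $c_\lambda\neq0$. In particular, $U\geq0$ and $V>0$.

Apply Fourier--Motzkin elimination multiplicatively. To eliminate $u_p$, keep the
inequalities that do not involve it. For each pair in which it has exponents
$\alpha>0$ and $-\beta<0$, multiply the $\beta$-th power of the first inequality
by the $\alpha$-th power of the second. The new system holds exactly when the old
one has a solution $u_p>0$, and it has the same form. After $p$ steps, we obtain
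inequalities $V-U>0$ with $V-U$ homogeneous. They hold at $F=c$, because
$u=(1,\dotsc,1)$ solves the original system there. Their exponents depend only on
the $\gamma_\lambda$ and on the support of $c$, for which there are finitely many
possibilities.
\end{proof}

\begin{theorem}\label{thm:barycenter}
If $S\subseteq R^m$ is a semialgebraic set containing $C$, then $S(R')$ contains
every nonnegative multiple of the barycenter $\mu$.
\end{theorem}

\begin{proof}
Let $\Psi\subseteq(R^m)^{m+1}$ consist of the tuples that generate a convex cone
contained in $S$. It contains $C^{m+1}$. By quantifier elimination, there are
nonzero polynomials $H_1,\dotsc,H_M$ over $R$, of degree at most some $e\geq1$,
whose signs determine membership in both $\Psi$ and $\Psi(R')$. It suffices to
find a tuple $(w_0,\dotsc,w_m)$ over $R'$ whose convex hull contains $\mu$, and a
tuple in $C^{m+1}$ at which every $H_h$ has the same sign.

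Let $B$ act on each member of a tuple, and write $H_h=N_h\,H_h'\circ B$, where
$N_h\in R'$ is positive and the largest absolute value of a coefficient of $H_h'$
is $1$. The real polynomial $\st(H_h')$ is nonzero. Let $J$ be the set of pairs
$(h,\gamma)$ with $1\leq h\leq M$, $\gamma\in\NN^m$, and $|\gamma|\leq e$. Assign
to $(h,\gamma)$ the degree $(\gamma,-\mathbf e_h)\in\ZZ^m\times\ZZ^M$, where
$\mathbf e_h$ is the $h$-th standard basis vector. Take $e_0$ from
Lemma~\ref{lem:torus}, and set $k:=2ee_0$.

We begin by constructing the tuple over $R'$. Enumerate the vectors in
Lemma~\ref{lem:cross} as $p_1,\dotsc,p_{2m}$, and apply
Proposition~\ref{pro:approx} to each of them. We obtain internal maps
$\psi_{l,j}$ with values in $C$, which we place on the distinct factors of one
product sample space $\Omega$. Set $p_l':=\sum_js_j\EE[\psi_{l,j}]$. If the error
in Proposition~\ref{pro:approx} is small enough, then $\st(B\mu)$ is still
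interior to the convex hull of the points $\st(Bp_l')$. Within this interior,
choose $m+1$ points whose convex hull contains $\st(B\mu)$ in its interior and at
which no $\st(H_h')$ vanishes. This is possible because the first condition
defines a nonempty open set of tuples. Write the chosen points as
$\sum_l\tau_{i,l}\st(Bp_l')$ with real $\tau_{i,l}\geq0$, and define
\[
 w_i:=\sum_l\tau_{i,l}\,p_l'\qquad(0\leq i\leq m).
\]
The barycentric coordinates of $\mu$ with respect to the $w_i$ have positive
standard parts, so $\mu$ lies in their convex hull.

We next compare this tuple with random ones. For a family of vectors
$z=(z_{l,j})$ and for $u=(u_1,\dotsc,u_m)$, let $w(z,u)$ be the tuple whose
$i$-th member is $\sum_{l,j}\tau_{i,l}u_jz_{l,j}$. Let $\psi^{(K)}$ be the
average of the $K$ copies of $\psi=(\psi_{l,j})$ on $\Omega^K$; its members take
values in $C$. Expand
\[
 H_h'\bigl(w(z,u)\bigr)=\sum_\gamma Q_{h,\gamma}(z)\,u^\gamma,
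 \qquad
 H_h\bigl(w(\psi^{(K)},u)\bigr)=\sum_\gamma F_{h,\gamma}\,u^\gamma .
\]
The $Q_{h,\gamma}$ are polynomials of degree at most $e$ with finite
coefficients, and they do not depend on $K$. The $F_{h,\gamma}$ are internal
functions on $\Omega^K$. From now on, let $z_{l,j}:=s_jB\psi_{l,j}$. By
Proposition~\ref{pro:approx}~(i) and independence, $z$ satisfies the hypothesis
of Lemma~\ref{lem:law}. Comparing coefficients gives
\begin{equation}\label{eq:scale}
 Q_{h,\gamma}(z^{(K)})=s^\gamma N_h^{-1}\,F_{h,\gamma}.
\end{equation}
Set $c_{h,\gamma}:=\st Q_{h,\gamma}(\EE[z])$. Since
$w(\EE[z],(1,\dotsc,1))=(Bw_0,\dotsc,Bw_m)$, the real number
$c_h:=\sum_\gamma c_{h,\gamma}$ is the standard part of
$H_h(w_0,\dotsc,w_m)/N_h$, and it is nonzero by construction. Choose a real
$\varepsilon>0$ with $|J|\,\varepsilon<\min_h|c_h|$. Let the $P_i$ be the
polynomials that Lemma~\ref{lem:torus} associates with $c=(c_{h,\gamma})$ and
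$\varepsilon$.

Fix $i$, and put $G:=P_i(F)$ and $Y:=P_i(Q(z^{(K)}))$. Because $P_i$ is
homogeneous, \eqref{eq:scale} shows that $Y$ is the product of the internal
function $G$ with a positive element of $R'$. Both $Y$ and $Y^2$ are polynomials
in $z^{(K)}$ of degree at most $k$ with finite coefficients. By
Lemma~\ref{lem:law}, the standard parts of $\EE[Y]$ and $\EE[Y^2]$ converge to
$P_i(c)>0$ and $P_i(c)^2$ as $K\to\infty$. For large $K$, we therefore have
$0<\EE[G]\leq\EE[\one_{G>0}\,G]$, and the Cauchy--Schwarz inequality yields
\[
 \EE[\one_{G>0}]\geq\frac{\EE[G]^2}{\EE[G^2]}=\frac{\EE[Y]^2}{\EE[Y^2]}.
\]
The standard part of the right side tends to $1$. As there are finitely many
$P_i$, for some $K$ there is a point $\omega\in\Omega^K$ with $P_i(F(\omega))>0$
for all $i$.

Lemma~\ref{lem:torus} now provides $u\in R_{>0}^m$ and
$u_1',\dotsc,u_M'\in R_{>0}$ such that
\[
 \bigl|F_{h,\gamma}(\omega)\,u^\gamma/u_h'-c_{h,\gamma}\bigr|<\varepsilon
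 \qquad\text{for all $(h,\gamma)\in J$.}
\]
Summing over $\gamma$, we see that $H_h$ has the sign of $c_h$ at the tuple
$w(\psi^{(K)}(\omega),u)\in C^{m+1}$. This is also its sign at
$(w_0,\dotsc,w_m)$, which completes the proof.
\end{proof}

\section{Upper Bounds for Certificates}\label{sec:upper}

\noindent
This section derives the degree bounds from Theorem~\ref{thm:barycenter} and
gives three applications. In the setting of Theorem~\ref{thm:orthant}, we use the
same letters for $f,g_1,\dotsc,g_m$ and for the polynomials in
$(\xi,t)\in\RR^m\times\RR^m$ from which they arise by substituting $\xi=\ell(x)$.
We first express the hypothesis as a closed condition on $\xi$ of bounded
complexity.

\begin{lemma}\label{lem:loj}
There are positive integers $N_1$ and $N_2$, depending only on $m$ and $d$, such
that the following holds. Under the hypothesis of Theorem~\ref{thm:orthant},
there is a real number $c>0$ with
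\begin{equation}\label{eq:loj}
 f(\xi,t)^{2N_1}\leq c\,\bigl(1+|\xi|^2+|t|^2\bigr)^{N_2}
 \sum_{i=1}^m\max\{0,-g_i(\xi,t)\}
\end{equation}
for all $\xi\in\ell(\RR^n_{\geq0})$ and all $t\in\RR^m$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $\ell(\RR^n_{\geq0})$ is a finite union of
simplicial cones. Since $c$ is unrestricted, it suffices to treat one of them.
Parametrize it by an injective linear map from $\RR^r_{\geq0}$, where $r\leq m$,
with coordinates $\zeta$. By~\cite{LPR}, the degree in the Positivstellensatz is
bounded in terms of the number of variables and the number and degrees of the
polynomials. Hence, there is an identity
$f^{2N_1}=-\sum\sigma_{\alpha,\beta}\zeta^\alpha g^\beta$ in $\RR[\zeta,t]$, with
sums of squares $\sigma_{\alpha,\beta}$, in which $N_1$ and all degrees are
bounded in terms of $m$ and $d$. Multiplying by a power of $f^2$, we may take
$N_1$ to depend only on $m$ and $d$. When $\zeta\geq0$, a summand can be negative
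only if one of its factors $g_i$ is negative. Bounding the remaining factors, and
using that $|\zeta|$ is at most a constant times $|\xi|$, gives~\eqref{eq:loj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthant}]
Suppose that the theorem fails for some $m$ and $d$. For every $\nu\in\NN$,
choose an instance for which the conclusion fails with $D=\nu$. Let $I_\nu$ index
its variables $x_a$; we may assume that $I_\nu$ is nonempty. Form $R$ and $I$ as
in Section~\ref{sec:means}. Let $\cA$ be the ring of sequences
$(P_\nu)$ of bounded degree, with $P_\nu\in\RR[x_a,t:a\in I_\nu]$, modulo the
ultrafilter. It contains $R$. The chosen instances define elements
$\ell_i,f,g_i\in\cA$, and $f$ and the $g_i$ are polynomials in $\ell$ and $t$
with coefficients in $R$.

Let $T\subseteq\cA$ consist of the classes of sequences that lie in the sets
$T_D$ of the respective instances, for some $D$ independent of $\nu$. It contains
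all squares and is closed under addition and multiplication. By the choice of the
instances, $-f^{2k}\notin T$ for all $k\geq1$, and hence $-1\notin T$. The formal
Positivstellensatz~\cite[Proposition~4.4.1]{BCR} states that, in this situation,
there is a homomorphism $\pi\colon\cA\to R'$ to a real closed field with
$\pi(T)\geq0$ and $\pi(f)\neq0$. It identifies $R$ with an ordered subfield of
$R'$. Setting $\xi:=\pi(\ell)$ and $\theta:=\pi(t)$, we have
\begin{equation}\label{eq:point}
 g_i(\xi,\theta)\geq0\quad\text{for all $i$,}\qquad f(\xi,\theta)\neq0.
\end{equation}

Write $\ell=\sum_ax_av_a$, where $v\colon I\to R^m$ is internal and the sum is
formed separately for each $\nu$. Let $c\in R$ be the class of the constants from
Lemma~\ref{lem:loj}. Let $S\subseteq R^m$ be the set of points at
which~\eqref{eq:loj} holds for all $t\in R^m$. This set is closed and
semialgebraic, and it contains the cone $C$ generated by the $v_a$. We claim that
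$\xi\in S(R')$. Since~\eqref{eq:loj} with $t=\theta$ then
contradicts~\eqref{eq:point}, the claim finishes the proof.

Let $V\subseteq R^m$ be the span of the $v_a$. Every $R$-linear functional
vanishing on $V$ annihilates $\ell$, so $\xi\in R'\otimes_RV$. If $V=0$, then the
claim is clear. Otherwise, we work in $V$, so that the $v_a$ span the ambient
space. Fix a positive $\varepsilon\in R'$. Substituting $x_a+X$ for every $x_a$
defines a homomorphism $\cA\to\cA[X]$, because degrees are bounded. Applying
$\pi$ to the coefficients and setting $X=\varepsilon$ gives a homomorphism
$\pi_\varepsilon\colon\cA\to R'$. For $F\in\cS_K$, put
\[
 P_F:=\sum_{a_1,\dotsc,a_K}F(a_1,\dotsc,a_K)\,x_{a_1}\dotsm x_{a_K}\in\cA .
\]
If $F\geq0$, then all coefficients in $X$ of the shifted polynomial lie in $T$,
and the coefficient of $X^K$ is the sum of the values of $F$. Thus
$\pi_\varepsilon(P_F)>0$ when $F$ is nonnegative and nonzero. In particular,
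$\lambda:=\pi_\varepsilon(\sum_ax_a)$ is positive. The polynomial $P_F$ is
unchanged by permuting the arguments of $F$, and $P_{F\otimes G}=P_FP_G$.
Therefore $\EE[F]:=\pi_\varepsilon(P_F)/\lambda^K$ is a formal mean. Its
barycenter satisfies
\[
 \lambda\,\EE[v]=\xi+\varepsilon\sum_av_a ,
\]
and this point lies in $S(R')$ by Theorem~\ref{thm:barycenter}. As $\varepsilon$
is arbitrary and $S(R')$ is closed, we conclude that $\xi\in S(R')$.
\end{proof}

\begin{proposition}\label{pro:diagonal}
Parts~{\upshape(i)} and~{\upshape(ii)} of Theorem~\ref{thm:quadrics} hold with
$D':=2D(2m,d)$.
\end{proposition}

\begin{proof}
After a linear change of coordinates, we have $q_i=\ell_i(y_1^2,\dotsc,y_n^2)$
for linear forms $\ell_i$. Apply Theorem~\ref{thm:orthant} with $2m$ in place of
$m$, adding zero forms, zero constraints, and unused variables as needed. For
(i), use the constraints $\pm g_1,\dotsc,\pm g_m$. For~(ii), use the single
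constraint $-f$; the polynomial $f$ vanishes wherever $-f\geq0$. Now substitute
$x_a=y_a^2$ and set the unused variables to zero. Each monomial $x^\alpha$
becomes a square, and degrees at most double. Collecting the summands with
$\beta=0$ and those with $\beta\neq0$ gives the required identities.
\end{proof}

When $f$ is nonzero, the multiplier $\sigma_1$ in part~(ii) is nonzero. When $f$
is homogeneous, passing to the terms of highest degree gives a homogeneous
multiplier.

\begin{example}[Copositive matrices of bounded rank]\label{exa:copositive}
Let $A$ be a symmetric $n\times n$ matrix of rank $r\geq1$. The quartic
$f:=\sum_{a,b}A_{a,b}\,y_a^2y_b^2$ is a quadratic polynomial in $r$ diagonal
quadratic forms. Hence, $A$ is copositive if and only if $\sigma f$ is a sum of
squares for some nonzero sum of squares $\sigma$ of degree at most $2D(2r,2)$.
Subtracting a multiple of the all-ones matrix raises the rank by at most one.
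Thus, for fixed $r$, every lower bound on $x^{\mathsf T}Ax$ over the standard
simplex is certified by a semidefinite program of size polynomial in $n$,
including the optimal bound. \hfill$\diamond$
\end{example}

\begin{example}[Polytopes of stable matrices]\label{exa:stable}
Suppose that every convex combination of the real $p\times p$ matrices
$A_1,\dotsc,A_n$ has its eigenvalues in the open left half-plane. Equivalently,
each Hurwitz determinant $H$ of the characteristic polynomial of $\sum_ax_aA_a$
is positive on the standard simplex. Here $H$ is a polynomial, of degree bounded
in terms of $p$, in the $p^2$ entries of this matrix. Apply
Theorem~\ref{thm:orthant} with $f=1$ and the constraints $-H$ and
$\pm(1-\sum_ax_a)$. We obtain
\[
 \sigma_1H\equiv1+\sigma_2\pmod{1-\textstyle\sum_ax_a},
\]
where $\sigma_1$ and $\sigma_2$ are sums of products of monomials and squares.
Their degrees depend only on $p$, and not on the number of vertices or the margin
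of stability. \hfill$\diamond$
\end{example}

\begin{example}[Weighted sums of nonnegative forms]\label{exa:sum}
Let $h_1,\dotsc,h_n$ be nonnegative ternary sextics in $t$, and set
$f:=\sum_ay_a^2\,h_a(t)$. The $28$ coefficients of $f$ as a form in $t$ are
diagonal quadratic forms in $y$. Hence, $f$ has a nonzero sum-of-squares
multiplier whose degree is bounded by an absolute constant. The same argument
works for any fixed degree and number of variables $t$.

The multiplier must involve $y$ in general. Indeed, Reznick~\cite{Rez} proved
that no single nonzero form is a multiplier for all nonnegative ternary sextics.
For each degree, the normalized sums of squares form a compact set, and those
that work for a given sextic form a closed subset. Thus, for every $K$, some
finite family $h_1,\dotsc,h_n$ has no common multiplier of degree at most $K$. A
multiplier for $f$ that depends only on $t$ would be such a common multiplier.
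\hfill$\diamond$
\end{example}

\section{Lower Bounds for Certificates}\label{sec:lower}

\noindent
We finish by showing that the two structural hypotheses in our theorems cannot be
dropped. In both examples the obstruction is supported on a curve, as are the
lower bounds in~\cite{BSV}, although here elementary estimates suffice.

\begin{example}[Three quadratic equations]\label{exa:three}
Fix $n\geq2$, and consider
\[
 q_1:=\sum_{i=1}^ny_i^2,\qquad q_2:=\sum_{i=2}^ny_i^2,\qquad
 q_3:=\sum_{i=1}^{n-1}y_iy_{i+1}.
\]
Set $g_1:=q_1-1$, $g_2:=q_2-t^2$, and $g_3:=q_3-t$. We claim that $t$ vanishes on
their real zeros. The Cauchy--Schwarz inequality gives
$q_3^2\leq(q_1-y_n^2)\,q_2$, which reads $t^2\leq(1-y_n^2)\,t^2$ at a zero. If
$t\neq0$, then $y_n=0$ and equality holds, so
$(y_2,\dotsc,y_n)=\lambda\,(y_1,\dotsc,y_{n-1})$ for some $\lambda\neq0$. This
forces $y=0$, contrary to $q_1=1$.

Now let $y(s)$ be the unit vector in the direction $(1,s,\dotsc,s^{n-1})$, and
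put $t(s):=q_3(y(s))$. Along this curve, we have $g_1=g_3=0$ and
\[
 t=s\,(1-y_n^2),\qquad g_2=s^2\,(1-y_n^2)\,y_n^2 .
\]
As $s\to0$, these functions vanish to orders $1$ and $2n$, respectively. An
identity $t^{2k}+\sigma=h_1g_1+h_2g_2+h_3g_3$ with $\sigma$ a sum of squares
gives $t^{2k}\leq h_2g_2$ along the curve. Therefore $k\geq n$.
\hfill$\diamond$
\end{example}

\begin{example}[Polygons given by their edges]\label{exa:polygon}
For $n\geq5$ and $1\leq j\leq n$, let
\[
 l_j:=\cos(2\pi/n)-t_1\cos(2\pi j/n)-t_2\sin(2\pi j/n).
\]
The inequalities $l_j\geq0$ define a regular polygon inside the open unit disc.
Hence, they are incompatible with $g:=t_1^2+t_2^2-1\geq0$. If the polygon is
described by its vertices, then Theorem~\ref{thm:orthant} refutes this system in
a degree independent of $n$.

In contrast, suppose that $-1$ is a sum of terms of degree at most $D$, each
being a sum of squares times a product of some of $l_1,\dotsc,l_n,g$. On the unit
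circle, the terms involving $g$ vanish. Every other term $p$ restricts to a
trigonometric polynomial of degree at most $D$. Its Fourier coefficients are
bounded by the average of $|p|$, so this average is at least
$\max|p|/(2D+1)$. Each $l_j$ is negative on a fraction $2/n$ of the circle, and
$p$ has at most $D$ such factors. Consequently, the average of $p$ is at least
\[
 \Bigl(\frac1{2D+1}-\frac{4D}{n}\Bigr)\max|p| .
\]
Since the averages of the terms add up to $-1$, we must have $4D(2D+1)>n$. Thus,
the degree grows at least like a constant times $\sqrt n$. In particular,
Theorem~\ref{thm:orthant} fails if the number of constraints is unrestricted,
even when all but one of them are linear and there are only two variables $t$.
\hfill$\diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
Parts~(i) and~(ii) are Proposition~\ref{pro:diagonal}. The converse is
Example~\ref{exa:three} with $f=t$. By part~(i), the three forms in that example
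cannot be simultaneously diagonalizable when $n$ is large.
\end{proof}

\end{document}
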